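\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Factoring out Charged Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a $\cW$ algebra without null fields whose energy-momentum tensor splits
into two commuting parts, we determine exactly when the theory is the
invariant part of a tensor product of two positive energy theories under a
global symmetry. Apart from positivity, the only condition is that the partial
conformal dimensions are conserved modulo integers. The two factors and the
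symmetry, a reductive supergroup, are constructed from the correlation
functions. Neither unitarity nor rationality is assumed, and nothing need be
known about the representations of the subalgebra. This extends the
factorisation theorems of Goddard--Schwimmer and Deckmyn--Thielemans from free,
neutral fields to arbitrary subalgebras in the presence of charged fields. The
statement fails for theories with too many states.
\end{abstract}

\section{Introduction}

By a theorem of Goddard and Schwimmer \cite{GS}, the free fermions of a
meromorphic conformal field theory span a tensor factor. Deckmyn and Thielemans
\cite{DT} made this into an algorithm and extended it to symplectic bosons (see
also \cite{KW}). They also showed that a $U(1)$ current splits off exactly when
all fields are neutral. These results rest on the fact that free fields have
only one positive energy representation on which the zero modes vanish. The
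question of what can be done for a larger subalgebra, such as a Kac--Moody
algebra under which other fields are charged, is raised in \cite{DT} but not
pursued.

Charged fields obstruct a plain tensor product, but the theory may still
factorise up to a symmetry. For instance, $so(N+M)$ at level one is the
$\mathbb{Z}_2$ invariant part of the product of $N$ and $M$ free fermions. The
$so(N)$ currents lie in the first factor, although the mixed currents are
charged under them. In this paper we give a necessary and sufficient condition
for such a factorisation, for any subalgebra with its own energy-momentum
tensor $T^1$. The condition of zero charge is replaced by conservation, modulo
integers, of the dimension measured by $T^1$. As a consequence, the theory is
completely reducible under the two commuting subalgebras.

The closest earlier results need more input. For operator algebras, the
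reconstruction of a symmetry group is due to Doplicher and Roberts \cite{DR}
(see \cite{Mu} for conformal theories), and it depends on unitarity. For vertex
algebras there are the mirror equivalence theorems of \cite{CKM,McR}, and one
can build extensions from a symmetric category of modules \cite{CGG}. These
theorems assume that the relevant modules are semisimple and lie in suitable
tensor categories. Such hypotheses are hard to verify outside rational models,
and we do not use them.

Our proof borrows two tools. Vertex operators in several variables were studied
by Li \cite{Li}. The passage from a rank bound to a tensor network, through
negligible morphisms and Deligne's theorem, comes from work on graph parameters
\cite{Sch,RS,Wh}, with an argument on nilpotent traces as in \cite{EP}. The new
ingredients are networks built from cluster limits of correlation functions,
and an estimate showing that Cardy growth of the number of states implies the
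growth condition in Deligne's theorem.

Section 2 gives the criteria for factorisation. Section 3 constructs the group
and the factors.

\section{Criteria for factorisation}

Throughout, $V=\bigoplus_{\Delta\in\NN/2}V_\Delta$ is a vertex operator
superalgebra over $\CC$, where $\NN=\{0,1,\dots\}$ and $V_0=\CC\vac$. We assume
that it has no null fields, i.e.\ that it has a non-degenerate invariant
bilinear form. Parity is not tied to dimension, and signs from permuting odd
objects are understood. We write $Y(a,z)=\sum_k a_{(k)}z^{-k-1}$. We also assume
the Cardy bound
\begin{equation}
\dim V_{\le N}\le e^{\kappa\sqrt N}\label{cardy}
\end{equation}
for some $\kappa$. It holds for every $\cW$ algebra, that is, every algebra
strongly generated by finitely many fields, because ordered monomials in their
creation modes span the algebra.

Finally, the energy-momentum tensor is split as
\begin{equation}
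T=T^1+T^2,
\end{equation}
where $T^1,T^2$ are Virasoro fields with regular mutual OPE. Their modes are
$L^1_k$ and $L^2_k$.

\subsection{Neutral fields}

We begin with an elementary observation: a single projector handles the free
fields of \cite{DT} and non-abelian currents as well. Let $K\subset V$ be
strongly generated by fields of dimension $1/2$ and $1$, whose singular OPEs
close linearly on these fields and the identity. Suppose that $T^1\in K$ and
that $T^2$ commutes with $K$. For a Kac--Moody algebra at non-critical level,
$T^1$ is the Sugawara tensor. Let $C$ be the commutant of $K$, and $KC$ the
subalgebra spanned by products. On $KC$, the operator $L^1_0$ measures the
dimension of the first factor.

Suppose that $V_{<\Delta}\subset KC$, and let $a\in V_\Delta$ be killed by the
zero modes of the currents. Write $L^1_0$ with creation modes on the left and
annihilation modes on the right. It has no constant term, since
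$L_0^1\vac=0$, so the terms without annihilation modes kill $a$. The other terms
map $a$ to creation modes acting on $KC$. Hence $L^1_0a$ is a sum of
eigenvectors in $KC$ with eigenvalues among $\frac12,1,\dots,\Delta$, and
\begin{equation}
\tilde a=\prod_{k=1}^{2\Delta}\Bigl(1-\frac{2L^1_0}{k}\Bigr)a\label{proj}
\end{equation}
satisfies $L^1_0\tilde a=0$ and $\tilde a-a\in KC$. An annihilation mode sends
$\tilde a$ to an element of $KC$ with negative eigenvalue, hence to zero. The
zero modes commute with $L^1_0$, so they kill $\tilde a$ too. Thus
$\tilde a\in C$.

If $V$ is strongly generated by $K$ and such singlets, induction on $\Delta$
gives $V=KC$. The invariant form then pulls back to a product form on
$K\otimes C$. A null vector of either factor would be null in $V$, so this form
is non-degenerate and $K\otimes C\to V$ is injective. The converse is clear. So
\emph{$V=K\otimes C$ if and only if the remaining generators can be chosen to be
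singlets under the currents}, and (\ref{proj}) decouples them.

\subsection{Charged fields}

We now drop all assumptions on the origin of $T^1$. Call a conformal vertex
superalgebra \emph{positive} if it is graded by $\NN/2$, has only multiples of
$\vac$ in dimension zero, and has no null fields. Finite dimensional weight
spaces are not part of this definition. An affine supergroup scheme is
\emph{linearly reductive} if all its representations are completely reducible.

\begin{theorem}
The following are equivalent.
\begin{enumerate}
\item[\rm(I)]
{\rm(a)} $L^1_0$ and $L^2_0$ are diagonalisable, with eigenvalues in $\NN/2$;\\
{\rm(b)} $L^i_{-1}$ annihilates $\ker L^i_0$ for $i=1,2$;\\
{\rm(c)} $e^{2\pi iL^1_0}$ is an automorphism of $V$.
\item[\rm(II)] There are positive algebras $W_1,W_2$ and a linearly reductive
supergroup $G$, acting on both and fixing their energy-momentum tensors, such
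that
\begin{equation}
V\cong(W_1\otimes W_2)^G\label{main}
\end{equation}
and $T^i$ corresponds to the energy-momentum tensor of $W_i$.
\end{enumerate}
One can arrange that every irreducible representation $R$ of $G$ occurs in both
$W_1$ and $W_2$. Then $A=W_1^G=\ker L^2_0$, $C=W_2^G=\ker L^1_0$, and
\begin{equation}
V=\bigoplus_R A_R\otimes C_{R^*},\label{sw}
\end{equation}
where $R$ runs over the irreducible representations up to parity shift. The
$A_R$ are pairwise inequivalent irreducible $A$-modules with finite dimensional
weight spaces, and likewise the $C_R$ for $C$. In particular, $V=A\otimes C$ if
and only if $G$ is trivial.
\end{theorem}

Condition (c) is the essential one. For a $U(1)$ current with diagonalisable
zero mode, normalised so that charge $q$ contributes $q^2/2$ to the dimension,
it says that $qq'\in\mathbb{Z}$ for all charges $q,q'$ in the theory. The
factorisations of \cite{GS,DT} and of Section 2.1 are those with $G$ trivial.

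That (II) implies (I) is immediate: (a) and (b) hold in any product of positive
algebras, and $e^{2\pi iL_0}$ is an automorphism of $W_1$ that commutes with
$G$. From now on we assume (I).

\section{Construction of the factors}

In a theory of the form (\ref{main}), every field is a tensor with one index in
each factor, and every correlation function is a contraction of such tensors.
We will recover all possible contractions from $V$ itself, and then show that
the indices range over finite dimensional spaces.

\subsection{Two coordinates}

Write $V=\bigoplus V_{m,n}$ for the joint eigenspaces of $L^1_0,L^2_0$. The
invariant form pairs each $V_{m,n}$ with itself, so (b) implies
\begin{equation}
L^1_1V_{1,n}=0,\qquad L^2_1V_{m,1}=0.\label{L1}
\end{equation}
Let $Q_{m,n}\subset V_{m,n}$ be the joint kernel of $L^1_1$ and $L^2_1$. Its
elements of definite parity will be called \emph{quasi-primary}. By (b) and
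(\ref{L1}), the usual $sl_2$ argument applies to both Virasoro algebras. It shows
that $V$ is spanned by the derivatives $(L^1_{-1})^k(L^2_{-1})^la$ of
quasi-primaries, and that the form is non-degenerate on each $Q_{m,n}$.

For $a\in V_{m_a,n_a}$ and $b\in V_{m_b,n_b}$, define
\begin{equation}
Y(a;z,w)b=\sum_{m,n}z^{m-m_a-m_b}\,w^{n-n_a-n_b}\,[Y(a,1)b]_{m,n},
\label{Yzw}
\end{equation}
where $[\;]_{m,n}$ is the component in $V_{m,n}$. The exponents are integers by
(c), and they are bounded below by (a). Clearly $Y(a;z,z)=Y(a,z)$. The
commutator of $L^1_0$ with $Y(a,z)$ gives
\begin{equation}
\partial_zY(a;z,w)=Y(L^1_{-1}a;z,w)=[L^1_{-1},Y(a;z,w)].\label{transl}
\end{equation}
For quasi-primary $a$ and $k=0,\pm1$, the commutator formula also gives
\begin{equation}
[L^1_k,Y(a;z,w)]=\bigl(z^{k+1}\partial_z+(k+1)m_az^k\bigr)Y(a;z,w).\label{mob}
\end{equation}
The same equations hold for $L^2_k$ and $w$.

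These fields are local. With $M=\lfloor m_a+m_b\rfloor$ and
$N=\lfloor n_a+n_b\rfloor$,
\begin{equation}
(z_1-z_2)^M(w_1-w_2)^N\,[Y(a;z_1,w_1),Y(b;z_2,w_2)]=0.\label{loc}
\end{equation}
To see this, put $w_1=z_1+t$ and $w_2=z_2$, and expand in $t$. By (\ref{transl}),
the first field becomes $Y(e^{tL^2_{-1}}a,z_1)$. By (\ref{Yzw}), the series
\[
x^M(x+t)^N\,Y(e^{tL^2_{-1}}a,x)b=x^M(x+t)^N\,Y(a;x,x+t)b
\]
has no negative powers of $x$. So the commutator formula of $V$ shows that the
left side of (\ref{loc}) vanishes after the substitution.

No information is lost in this substitution. A matrix element of (\ref{loc})
between homogeneous states has the form
$\sum c_{pq}z_1^pz_2^{\alpha-p}w_1^qw_2^{\beta-q}$. In one operator ordering $p$
and $q$ are bounded above, and in the other they are bounded below. So only
finitely many terms have a given value $s$ of $p+q$. We have shown that
$\sum_{p+q=s}\binom qj c_{pq}=0$ for all $j\geq0$, which forces $c_{pq}=0$.

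For fields $a_i\in V_{m_i,n_i}$, with $i\in I=\{1,\dots,r\}$, put
\[
\Psi(a_I)=Y(a_1;z_1,w_1)\cdots Y(a_r;z_r,w_r)\vac,
\]
and let $F(a_I)$ be its vacuum component. As in one variable, locality makes
every component of $\Psi(a_I)$ a rational function, symmetric in the triples
$(a_i,z_i,w_i)$. Its only poles are at $z_i=z_j$ and $w_i=w_j$, of orders at most
$m_i+m_j$ and $n_i+n_j$. The function $F$ is translation invariant in $z$ and in
$w$ separately. If we place a subset $S$ of the fields on the right and near the
origin, we obtain the following rule.
\begin{quote}
\emph{OPE rule.} Expanding $F(a_I)$ about a common position of the fields in $S$
amounts to replacing these fields by $\Psi(a_S)$ at that position.
\end{quote}

\subsection{Cluster limits and networks}

Let $\cO_I$ be the algebra generated by the functions $(z_i-z_j)^{-1}$ with
$i,j\in I$, the Orlik--Terao algebra. For a partition $\pi$ of $I$, moving the
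blocks infinitely far apart defines a homomorphism
$\lim_\pi:\cO_I\to\bigotimes_{B\in\pi}\cO_B$. It sets $(z_i-z_j)^{-1}$ to zero
when $i$ and $j$ lie in different blocks. These limits can be taken in stages,
and they commute with Laurent expansion inside a block.

\begin{lemma}\label{cluster}
We have $F(a_I)\in\cO_I\otimes\cO_I$. For partitions $\pi,\sigma$ of $I$, the
function $F^{\pi,\sigma}=(\lim_\pi\otimes\lim_\sigma)F$ obeys the same pole
bounds as $F$. It obeys the OPE rule for any set lying in one block of $\pi$ and
in one block of $\sigma$. Moreover:
\begin{enumerate}
\item[\rm(i)] if $S\subset I$ is a union of blocks of both partitions, then
$F^{\pi,\sigma}$ is the product of the corresponding functions for $S$ and for
its complement;
\item[\rm(ii)] for quasi-primary fields, $F^{\pi,\sigma}$ is M\"obius covariant in
each block separately, with weights $m_i$ for $\pi$ and $n_i$ for $\sigma$.
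\end{enumerate}
\end{lemma}

\begin{proof}
Let $f(z_I)$ be a rational function with poles only on the diagonals, which stays
bounded when any subset of the variables is translated to infinity. We claim that
$f\in\cO_I$. Partial fractions in $z_1$ give
\[
f=f_\infty+\sum_{j\neq1}\sum_{k\ge1}g_{jk}\,(z_1-z_j)^{-k},
\]
with $f_\infty$ and $g_{jk}$ independent of $z_1$. The Laurent coefficients
$g_{jk}$ inherit the hypothesis, because $z_1$ can be translated along with
$z_j$. By induction on $|I|$, they lie in $\cO_{I\setminus1}$. Then $f_\infty$
satisfies the hypothesis too, and the claim follows.

Now split $I=S\sqcup S'$, and translate the fields in $S$ by $(t,s)$. By the OPE
rule, the expansion of $F$ for large $t,s$ is a sum of two-point functions of
components $u\in V_{m,n}$ of $\Psi(a_S)$ and $u'\in V_{m',n'}$ of
$\Psi(a_{S'})$. Each of these is proportional to $t^{-m-m'}s^{-n-n'}$. So $F$ is
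bounded in $t$ and in $s$. Writing $F=\sum f_k(z)g_k(w)$ with a minimal number of
terms, we can apply the claim to every $f_k$ and $g_k$. The pole bounds and the
OPE rule pass to the limits, since these commute with expansion.

The term of order $t^0s^0$ is $F(a_S)F(a_{S'})$, which gives (i). The term of
order $t^0$ involves only the projection $p\Psi(a_S)$ on $\ker L^1_0$. By
(\ref{mob}), the M\"obius generators in the variables $z_S$ act on $\Psi(a_S)$ as
$L^1_k$. But $pL^1_k=0$ for $k=0,\pm1$, by (\ref{L1}). So the limit separating
$S$ from $S'$ is covariant in $z_S$, and further limits inside $S'$ preserve
this. The same holds for $w$, which gives (ii).
\end{proof}

A \emph{network} $D$ is a finite set of edges, each labelled by a quasi-primary
field. Each edge has a $z$-end and a $w$-end. For a label in $Q_{m,n}$, these have
\emph{weights} $m$ and $n$. An end is either free or attached to a vertex. A
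vertex joins a set $B$ of ends of the same type, and carries a linear functional
on $\cO_B$.

Let $\pi$ be the partition of the edges whose blocks are the $z$-vertices,
together with one more block $P$ containing all free $z$-ends. Define $\sigma$
and $P'$ in the same way from the $w$-ends. Applying the functionals of the
vertices to $F^{\pi,\sigma}$ gives
\[
\br D\in\cO_P\otimes\cO_{P'}.
\]
If there are no free ends, $D$ is \emph{closed} and $\br D$ is a number. We write
$ED$ for a disjoint union. On closed networks $\br{ED}=\br E\br D$, by Lemma
\ref{cluster}(i).

An edge with two free ends is just a field. We allow any $v\in V$ in this role
inside a bracket. For $a,b\in Q_{m,n}$,
\[
\br{ab}=\beta(a,b)\,(z_1-z_2)^{-2m}(w_1-w_2)^{-2n},
\]
with $\beta$ non-degenerate. Quasi-primaries of different bidegrees have
vanishing two-point function. A \emph{link} is a vertex joining two ends of equal
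weight, whose functional is evaluation at difference $1$.

The next lemma shows that a network with free ends behaves like a product of
fields. Let $m_D$ and $n_D$ be the total weights of its free $z$-ends and
$w$-ends.

\begin{lemma}\label{state}
There is a series $\Phi_D=\sum_{m,n}\Phi_{m,n}$ with the following properties. The
term $\Phi_{m,n}$ is a $V_{m,n}$-valued function of the free ends of $D$,
homogeneous of bidegree $(m-m_D,n-n_D)$. For every network $E$, the expansion of
$\br{ED}$ about $z_P=w_{P'}=0$ is $\br{E\,\Phi_D}$, with $\Phi_D$ placed at the
origin.
\end{lemma}

\begin{proof}
First let $E$ be a single field $v\in Q_{m',n'}$ at $(z_0,w_0)$. By homogeneity,
the term of bidegree $(m-m_D,n-n_D)$ in the expansion is
$z_0^{-m-m'}w_0^{-n-n'}\varphi(v)$, where $\varphi(v)$ is a function of the free
ends of $D$. M\"obius covariance makes $\br{vD}$ decay like $z_0^{-2m'}$ and like
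$w_0^{-2n'}$. Hence $\varphi(v)=0$ unless $m-m'$ and $n-n'$ lie in $\NN$. If
$m'=0$, then $v$ does not depend on $z_0$, so $\varphi(v)=0$ unless $m=0$. The
same holds for $n'$.

Finitely many $(m',n')$ remain. For each of them and $u\in Q_{m',n'}$, the
two-point function of $v$ with $(L^1_{-1})^{m-m'}(L^2_{-1})^{n-n'}u$ is a fixed
non-zero multiple of $\beta(v,u)z_0^{-m-m'}w_0^{-n-n'}$. So a suitable $u$
reproduces $\varphi$, and we let $\Phi_{m,n}$ be the sum of these derivatives.
By differentiation, the assertion then holds for every $v\in V$.

Next let $E$ consist of several fields. Expand both sides about a common
position of these fields. The OPE rule reduces the assertion to the previous
case, and the expansion is injective. A general $E$ is obtained from this case by
cluster limits and functionals, which commute with the expansion about the
origin.
\end{proof}

We will use the following consequence. Let $D$ be a linear combination of
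networks with the same free ends, and suppose that $\br{vD}=0$ for all $v\in V$.
Then $\Phi_D=0$, so $\br{ED}=0$ for all $E$. Taking further cluster limits, we
find that
\begin{equation}
\text{every closed network containing $D$ has value zero.}\label{null}
\end{equation}

\subsection{Counting networks}

Fix a list of $r$ free ends, with given types and with given weights bounded by a
positive integer $h$. For networks $D,E$ with these free ends, let $(E,D)$ be the
value of the closed network obtained by linking corresponding ends. The following
estimate is the only place where (\ref{cardy}) enters.

\begin{lemma}\label{rank}
The matrix $(E,D)$ has rank at most
$\dim V_{\le 3hr^2}\le e^{\kappa\sqrt{3h}\,r}$.
\end{lemma}

\begin{proof}
Place the free ends of $D$ at fixed, distinct, non-zero numerical positions. Then
$v\mapsto\br{vD}$, with $v$ at the origin, is a linear functional on
$V_{\le3hr^2}$. It suffices to show that if this functional vanishes for a linear
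combination $D$, then $(E,D)=0$ for all $E$.

As a function of the free ends of $E$, write
\[
\br{ED}=\frac{U}{\delta_1\delta_2}.
\]
Here $U$ is a polynomial, $\delta_1$ is a homogeneous product of differences
between ends of $E$, and $\delta_2$ is a product of differences between an end of
$E$ and an end of $D$. By the pole bounds we can take $\deg\delta_2\le2hr^2$, and
$\delta_2$ is non-zero at the origin. Since $\br{ED}$ is a polynomial in inverse
differences, $\deg U\le\deg\delta_1+\deg\delta_2$. So if $U\ne0$, the expansion
about the origin has a non-zero term of degree at most $2hr^2$. By Lemma
\ref{state}, however, this expansion is $\br{\Phi_ED}$, and all its terms of
degree at most $3hr^2-hr$ vanish. Therefore $U=0$.

Now let the positions of $D$ vary again. Expand $\br{ED}$ as each end $i'$ of $E$
approaches the corresponding end $i$ of $D$, and take the coefficient of
\[
\prod_{i\in P}(z_{i'}-z_i)^{-2m_i}\prod_{j\in P'}(w_{j'}-w_j)^{-2n_j}.
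\]
This coefficient lies in $\cO_P\otimes\cO_{P'}$ and has bidegree $(0,0)$, so it is
a constant. It is therefore unchanged by the cluster limit that separates the
pairs $\{i,i'\}$, and hence it equals $(E,D)$. We have shown that it vanishes at
our numerical positions.
\end{proof}

For $a,d\in Q_{m,n}$ of the same parity, let $\Gamma_d$ be the path with three
edges $a,d,a$, joined by one $z$-link and one $w$-link. It has the same free ends
as the single edge $a$.

\begin{lemma}\label{path}
For every quasi-primary $a$ there is a $d$ such that replacing the edge $a$ by
$\Gamma_d$ does not change the value of any closed network.
\end{lemma}

\begin{proof}
By covariance, $\br{b\,\Gamma_d}$ vanishes for quasi-primary $b$ unless $b$ has
the bidegree and parity of $a$. In that case it equals
$S(b,d)(z_1-z_2)^{-2m}(w_1-w_2)^{-2n}$, where $S(b,d)$ is, up to sign, the value of
the cycle $a,d,a,b$. By (\ref{null}), it suffices to solve the finite linear
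system
\begin{equation}
S(b,d)=\beta(b,a)\quad\text{for all }b.\label{lin}
\end{equation}
Suppose there is no solution. Then some $b$ has $S(b,\cdot)=0$ and
$\beta(b,a)\ne0$. Rotating the cycle gives $S(\cdot,b)=0$. By (\ref{null}), every
cycle $a,b,a,b,\dots$ of length at least four then has value zero.

For a permutation $\sigma$ of $k$ objects, let $D_\sigma$ consist of $k$ edges
$a$, where the $i$-th $z$-end belongs to the same edge as the $\sigma(i)$-th
$w$-end. Define $E_\tau$ in the same way with edges $b$. Linking them produces a
cycle of length at least four unless $\sigma=\tau$. So
\[
(E_\tau,D_\sigma)=\pm\,\delta_{\sigma\tau}\,\beta(b,a)^k.
\]
This matrix has rank $k!$, which contradicts Lemma \ref{rank} for large $k$.
\end{proof}

\subsection{The symmetry group}

For every quasi-primary $a$, introduce two objects $X_a$ and $X_a'$, and fix $d$
as in Lemma \ref{path}. Consider the $\CC$-linear symmetric monoidal category,
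with $\mathbb{Z}_2$-graded morphism spaces, freely generated by these objects and
by the following morphisms:
\begin{itemize}
\item an edge $\iota_a:1\to X_a\otimes X'_a$, with the parity of $a$;
\item a contraction $X'_a\otimes X_a\to1$, which together with $\iota_a$ makes
$X'_a$ the dual of $X_a$ up to a parity shift;
\item even vertices $X_{a_1}\otimes\dots\otimes X_{a_k}\to1$ and
$X'_{a_1}\otimes\dots\otimes X'_{a_k}\to1$, one of each type for every functional
on $\cO_{\{1,\dots,k\}}$.
\end{itemize}
A diagram $1\to1$ is a union of a closed network and loops without vertices. We
give the network its value. We give a loop labelled $a$ the value of the network
obtained by contracting the two free ends of $\Gamma_d$. This defines an even
homomorphism $\End(1)\to\CC$, and hence a complex-valued trace.

A morphism $x$ is \emph{negligible} if $\tr(xy)=0$ for all $y$. The negligible
morphisms form a tensor ideal, and we divide by it. We then add parity shifts,
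finite direct sums and images of idempotents, and keep the even morphisms. Call
the result $\cT$. It is rigid and symmetric, it has $\End(1)=\CC$, and its trace
pairing is non-degenerate.

Lemma \ref{path} and our choice of loop value give
\begin{equation}
\Gamma_d=\iota_a\label{ident}
\end{equation}
in the quotient. Thus the identity of $X_a$, or of $X'_a$, factors through a link
with an edge $d$. Let $Z$ be a product of $r$ generating objects, whose weights
are at most $h$. The morphisms $1\to Z$ are spanned by networks $D$. Insert
(\ref{ident}) on every leg of a diagram $Z\to1$. Its pairing with $D$ then becomes
a multiple of $(E,D)$ for some network $E$. By Lemma \ref{rank},
\[
\dim\Hom(1,Z)\le e^{\kappa\sqrt{3h}\,r}.
\]
Every object $Z$ of $\cT$ is a summand of a finite sum of such products, up to
parity. So there is a constant $c_Z$ with
\begin{equation}
\dim\End(Z^{\otimes k})\le c_Z^{\,k}\quad\text{for all }k.\label{moder}
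\end{equation}

It follows that nilpotent endomorphisms have trace zero. Otherwise a suitable
power $y\in\End(Z)$ of one of them would have $\tr y\neq0$ and $\tr y^j=0$ for all
$j\ge2$. For permutations $\sigma,\tau$ we would then get
$\tr(\sigma^{-1}\tau\,y^{\otimes k})=\delta_{\sigma\tau}(\tr y)^k$. The $k!$
permutations would be independent in $\End(Z^{\otimes k})$, contrary to
(\ref{moder}). So the radical of $\End(Z)$ is negligible, and hence zero. All
endomorphism algebras are therefore finite dimensional and semisimple, and $\cT$
is a semisimple abelian category \cite[Lemma 2]{Jan}.

We now use Deligne's theorem \cite{Del}, in the form stated in the introduction
of \cite{CEO}. Suppose that a rigid symmetric $\CC$-linear abelian category has
$\End(1)=\CC$, and that the lengths of the tensor powers of each object grow at
most exponentially. Then it has a fibre functor to super vector spaces. Moreover,
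it is the category of those representations of an affine supergroup scheme on
which a distinguished involution acts by parity.

By (\ref{moder}), the theorem applies to $\cT$. The parity shift of the unit
object is sent to an odd line. Let $G$ be the subgroup that acts trivially on this
line. Then $\cT$ is the category of all finite dimensional super representations
of $G$, and $G$ is linearly reductive. In particular, $X_a$ and $X'_a$ are now
finite dimensional representations, and
\begin{equation}
\text{all $G$-invariants in a product of $X$'s and $X'$'s are spanned by
networks.}\label{span}
\end{equation}

\subsection{The two factors}

In $\cT$, a $z$-vertex depends linearly on its functional. By Lemma
\ref{cluster}, it depends only on the restriction of this functional to the finite
dimensional space of covariant functions that obey the pole bounds. So the
$z$-vertices assemble into even $G$-invariant maps
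\[
f:X_{a_1}\otimes\dots\otimes X_{a_k}\to\cO_{\{1,\dots,k\}}.
\]
These maps are symmetric and M\"obius covariant, and they obey the pole bounds.
They also cluster: $\lim_\pi f$ is the product of the $f$'s of the blocks. Symmetry
and clustering hold because they hold inside every closed network. The
$w$-vertices give maps $f'$ with the same properties. The network with one vertex
of each type shows that
\begin{equation}
F(a_1,\dots,a_r)=(f\otimes f')(\iota_{a_1}\otimes\dots\otimes\iota_{a_r}).
\label{FF}
\end{equation}

We reconstruct $W_1$ from $f$ in the manner of \cite{GG}. A \emph{state} $u$ is a
family of symmetric functions $\br{x_1(z_1)\cdots x_k(z_k)\,u}$, multilinear in
$x_i\in\bigoplus_aX_a$, with poles only on the diagonals and at the origin. The
vacuum is the family $f$. The states $x_{(p)}u$ are defined as the Laurent
coefficients of $\br{\cdots x(z)\,u}$ at $z=0$. Let $W_1$ be the span of the states
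obtained from the vacuum in this way.

The pole bounds make the $x(z)$ mutually local fields on $W_1$. Let $L_0$ and
$L_{\pm1}$ act on a state as minus the M\"obius generators in the variables
$z_1,\dots,z_k$. They kill the vacuum and satisfy the analogue of (\ref{mob}). By
the existence theorem \cite[Theorem 4.5]{Kac}, $W_1$ is a vertex superalgebra. It
carries an action of $G$, and its correlation functions lie in the algebras $\cO$
and cluster.

Next we check the grading. Let $u\ne0$ have dimension $m$, with $L_1u=0$. By
M\"obius covariance, a non-zero function $\br{x_1\cdots x_k\,u(z_0)}$ behaves
exactly like $z_0^{-2m}$ at infinity. It is bounded there, so $m\ge0$. The operator
$L_1$ is locally nilpotent, since the pole bounds give a lower bound for the
dimension of a product of $k$ modes of given fields acting on $\vac$. Hence there
are no states of negative dimension. If $m=0$, clustering shows that the limit at
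infinity is $\br u f(x_1,\dots,x_k)$, and so $u=\br u\vac$. Finally,
$\br{L_1v}=0$ for every state $v$, so $L_1$ kills all states of dimension one.

We construct $W_2$ from $f'$ in the same way. By (\ref{ident}), the two-point
function pairs $X_a$ with $X_d$ without left kernel, and likewise $X'_a$ with
$X'_d$. So $X_a\subset W_1$ and $X'_a\subset W_2$, and we may regard $\iota_a$ as an
element of $(W_1\otimes W_2)^G$. We use the coordinate $z$ on $W_1$ and $w$ on
$W_2$.

\begin{lemma}\label{dense}
Let $u\in(W_1\otimes W_2)^G$. If $\br{\iota_{a_1}\cdots\iota_{a_r}u}=0$ for all
$r\geq 0$ and all quasi-primaries $a_i$, then $u=0$.
\end{lemma}

\begin{proof}
Take cluster limits, and apply functionals to the blocks that do not contain $u$.
This gives $\br{y\,u}=0$ whenever $y$ is the invariant tensor defined by a
network. By (\ref{span}), the same holds for every invariant $y$ in a product of
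$X$'s and $X'$'s. The map $y\mapsto\br{y\,u}$ is $G$-invariant and $G$ is linearly
reductive, so this map is zero. Since states were defined by their correlation
functions, $u=0$.
\end{proof}

For $v\in V$, let $j(v)$ be the invariant element satisfying
\[
\br{\iota_{a_1}\cdots\iota_{a_r}\,j(v)}=F(a_1,\dots,a_r,v)
\]
for all quasi-primaries $a_i$. It exists by (\ref{FF}), because $V$ is spanned by
derivatives of quasi-primaries. It is unique by Lemma \ref{dense}. Thus $j$ is
linear, $j(a)=\iota_a$, and $j$ intertwines the two derivatives.

Equation (\ref{FF}) also gives
$\br{\iota_{a_1}\cdots\iota_{a_r}\,j(v)\,j(v')}=F(a_1,\dots,a_r,v,v')$. Expanding
as $v$ approaches $v'$, and using uniqueness, we get
\[
j\bigl(Y(v;z,w)v'\bigr)=Y\bigl(j(v);z,w\bigr)\,j(v').
\]
At $w=z$, this says that $j$ is a homomorphism of vertex superalgebras. It is
injective because $V$ has no null fields.

To prove surjectivity, note that $(W_1\otimes W_2)^G$ is spanned by derivatives of
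invariant quasi-primaries, by the $sl_2$ argument of Section 3.1. Let $u$ be one of
these, of bidegree $(m,n)$. Since $\beta$ is non-degenerate, there is an
$a\in Q_{m,n}$ such that $u-j(a)$ has vanishing two-point function with all of
$j(V)$. Expand $\br{\iota_{a_1}\cdots\iota_{a_r}(u-j(a))}$ about a common position
of the $\iota$'s. All OPE coefficients lie in $j(V)$, so this function vanishes.
Lemma \ref{dense} gives $u=j(a)$, and (\ref{main}) follows.

Since $T^1\in V_{2,0}$, we have $j(T^1)=\omega\otimes\vac$ for a $G$-invariant
Virasoro field $\omega$. The modes $\omega_{(0)},\omega_{(1)},\omega_{(2)}$ act on
every $\iota_a$ as $L_{-1},L_0,L_1$ of the first factor. As $\iota_a$ is a
non-degenerate tensor in $X_a\otimes X'_a$, the same is true on $X_a$. The $X_a$
generate $W_1$, so $\omega$ is its energy-momentum tensor.

Every non-zero homogeneous state has a non-zero correlation function, so some
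product of modes maps it to $\vac$. Thus $W_1$ is simple. Since $L_1$ kills
dimension one, $W_1$ has a non-zero invariant form \cite{Li2,Roi}, which is
non-degenerate by simplicity. So $W_1$ is positive, and the same argument applies
to $W_2$. This proves (II).

\subsection{Multiplets}

It remains to prove (\ref{sw}). By (\ref{ident}), $X'_a$ is a summand of $X_d$ up
to parity. So every irreducible $R$ occurs, up to parity, in some
$X_{a_1}\otimes\dots\otimes X_{a_k}$. The map
\[
x_1\otimes\dots\otimes x_k\mapsto x_1(z_1)\cdots x_k(z_k)\vac
\]
is injective. Indeed, the correlation function with
$X_{d_1}\otimes\dots\otimes X_{d_k}$ clusters into a pairing without left kernel.
Hence $R$ occurs in $W_1$, and likewise in $W_2$.

Put $A_R=\Hom_G(R,W_1)$ and $C_R=\Hom_G(R,W_2)$, including odd maps. A simple
object of $\cT$ has non-zero dimension, so it is not isomorphic to its parity
shift. Then (\ref{main}) gives (\ref{sw}). All the $A_R$ and $C_R$ are non-zero, so
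their weight spaces are finite dimensional, like those of $V$.

For irreducibility we follow \cite{DLM}. The space $W_1$ is irreducible under its
modes. Its commutant consists of scalars, since it preserves $\CC\vac$. By the
density theorem, any linear map from a finite dimensional subspace
$M\subset W_1$ to $W_1$ is given by a sum of products of modes. By associativity
\cite[Proposition 4.5.7]{LL}, it is then given by a finite sum $\sum_kv^k_{(k)}$ of
single modes. If $M$ is $G$-stable, this says that an equivariant map
$\bigoplus_kW_1\to\Hom(M,W_1)$ is onto. It is therefore onto on invariants, so
every $G$-map $M\to W_1$ is given by modes of $A$.

Taking for $M$ one copy of $R$ shows that $A_R$ is irreducible. Taking a copy of
$R\oplus R'$, with the projection on $R$, shows that $A_R$ and $A_{R'}$ are
inequivalent. The same arguments apply to $C$, and the theorem is proved.

\subsection{The growth condition}

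Some restriction like (\ref{cardy}) is necessary. For $t\notin\mathbb{Z}$, take two
commuting $O(t)$ vectors of free currents $J^i$ and $\tilde J^i$, and let $V_t$ be
the algebra of invariants. Concretely, it is generated by the bilinears, and its
OPEs follow from Wick's theorem with a factor $t$ for every closed index loop.
Deligne's category of representations of $O(t)$ is semisimple for such $t$
\cite{Del2}, so $V_t$ has no null fields. Its weight spaces are finite dimensional,
and its two free field energy-momentum tensors satisfy (I).

Let $a=J^i\tilde J^i$. The cycle of $2k$ linked edges $a$ has value $t$ for every
$k\ge1$. In a theory of the form (\ref{main}), however, $a$ is a finite sum of
products, and the correlation functions of $W_1$ and $W_2$ cluster. The same cycle
then equals the supertrace of $x^k$, for a fixed finite matrix $x$. Distinct
geometric sequences are linearly independent, so these supertraces can all equal
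$t$ only if $t$ is an integer. Thus (II) fails for $V_t$.

\section{Conclusion}

We have characterised the subalgebras that can be factored out of a $\cW$ algebra
up to a global symmetry, with both factors of positive energy. The criterion
involves only $L^i_0$ and $L^i_{-1}$, and it allows the subalgebra to be
interacting and the other fields to be charged. Complete reducibility and the
symmetric tensor category, which are hypotheses in the existing theory of cosets,
come out of the construction. Part of the result is directly computable. The
superdimension of the multiplet $X_a$ is $\pm\beta(a,d)$, where $d$ solves the
linear system (\ref{lin}) built from four-point functions. In particular, this
number is always an integer.

Some questions remain. We have shown that each isotypic component of $W_i$ has
finite dimensional weight spaces, but not that $W_i$ itself does, nor that it is
strongly finitely generated when $V$ is. Theories violating (a) or (b) are not
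covered, because the cluster limits are then no longer controlled. We have also
not examined how (\ref{main}) is reflected in the induced gravity actions
considered in \cite{DT}.

\end{document}
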